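\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ones}{\mathbf 1}
\newcommand{\reals}{\mathbf R}
\newcommand{\Tr}{\mathop{\bf Tr}}
\newcommand{\Ex}{\mathop{\bf E}}
\newcommand{\maj}{\trianglelefteq}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}

\title{Optimal Symmetry Reduction for the\\ Fastest Mixing Markov Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boyd, Diaconis, Parrilo and Xiao showed that the fastest mixing Markov chain on a graph can be taken constant on the edge orbits of the automorphism group. We find the best possible form of this reduction. The orbits can be replaced by any \emph{walk-regular} partition of the edges. There is a unique coarsest such partition, and it can be computed in randomized polynomial time. Conversely, no affine map that improves every chain in the majorization order leaves fewer variables. On a family of graphs with $n$ vertices our reduction leaves four variables, while groups, coherent configurations and Jordan algebras leave at least $n/14$. We also show that on every tree the fastest chain is unique and never holds at a vertex of degree three or more. This proves the formula conjectured by the same authors for complete binary trees.
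\end{abstract}

\section{Introduction}

The automorphisms of a graph can be used to shrink the convex program that defines its fastest mixing Markov chain. In this paper we determine how far reductions of this kind can go, and which property of the graph makes them work.

\subsection{The fastest mixing Markov chain problem}

Let $\G=(\V,\E)$ be a connected simple graph with $n$ vertices and $m$ edges. Write $\delta_u$ for a standard basis vector, and put $b_e=\delta_u-\delta_v$ for an edge $e=\{u,v\}$ (the sign will not matter). For $w\in\reals^\E$ let
\[
L(w)=\sum_{e\in\E}w_eb_eb_e^T,\qquad P(w)=I-L(w),\qquad d_w(v)=\sum_{e\ni v}w_e .
\]
The symmetric Markov chains on $\G$ are the matrices $P(w)$ with $w$ in the polytope
\[
\C=\{w\in\reals^\E \mid w\ge0,\ d_w(v)\le1 \mbox{ for all } v\},
\]
and we also call $w$ itself a chain. Its holding probability at $v$ is $1-d_w(v)$. We list eigenvalues in non-increasing order. The \emph{fastest mixing Markov chain} (FMMC) problem of \cite{BDX04} is to minimize
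\[
\mu(P)=\max\{\lambda_2(P),-\lambda_n(P)\}
\]
over $P=P(w)$, $w\in\C$. It is a semidefinite program (SDP) with one variable for each edge.

For symmetric matrices we write $A\maj B$ if the spectrum of $A$ is \emph{majorized} by that of $B$. This means that $\sum_{i\le k}\lambda_i(A)\le\sum_{i\le k}\lambda_i(B)$ for all $k$, with equality for $k=n$. It implies $F(A)\le F(B)$ for every convex symmetric function $F$ of the eigenvalues; see \cite{MOA11}. The relations $P(w')\maj P(w)$ and $L(w')\maj L(w)$ are equivalent, and for chains they imply $\mu(P(w'))\le\mu(P(w))$.

\subsection{Reductions with and without symmetry}

The basic theorem of Boyd, Diaconis, Parrilo and Xiao \cite[Theorem~2.1]{BDPX09} says that some optimal chain is constant on the edge orbits of $\mathrm{Aut}(\G)$; see also \cite{GP04}. Their proof averages a chain over the group. It uses nothing about $\mu$ except convexity and invariance, and this suggests a definition. A \emph{reduction} is an affine map $\Phi:\C\to\C$ such that
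\[
P(\Phi w)\maj P(w)\qquad\mbox{for all } w\in\C .
\]
The image of a reduction contains an optimal chain for $\mu$, and for every other convex spectral objective. The rank of $\Phi$ is the number of variables that remain.

Groups are not the only source of reductions. Matrix $*$-algebras are used in \cite{dKPS07}, and color refinement is used for linear programs in \cite{GKMS14}. The most general method we know for SDPs is that of Permenter and Parrilo \cite{PP20}, who project onto Jordan algebras; see also \cite{BdK20}. It contains the methods based on groups, $*$-algebras and coherent configurations.

A separate line of work, begun by Steinerberger and Thomas \cite{ST24}, asks when uniform edge weights optimize the extreme Laplacian eigenvalues among weights with the same sum. Gouveia, Steinerberger and Thomas \cite{GST25} showed that they do on $1$-walk-regular graphs. Closest to our work, Assump\c{c}\~ao, Coutinho and Godsil \cite{ACG26} proved that uniform weights are optimal in the majorization order exactly when $b_e^TL(\ones)^rb_e$ is independent of $e$ for each $r$. They also showed that these are the $1$-walk-regular and $1$-walk-biregular graphs. In our terms, they settled when averaging down to a single variable is a reduction.

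We classify all reductions, on all graphs. The idempotent ones are exactly the averages over walk-regular partitions. The coarsest such partition can be found in randomized polynomial time, and it can have boundedly many classes when every Jordan algebra leaves a number of variables linear in $n$.

Exact solutions of the FMMC problem with many variables are rare. The path is solved in \cite{BDSX06}. For the complete binary tree, a formula is conjectured in \cite[\S5.3.5]{BDPX09}. Jafarizadeh \cite{Jaf25} gives optimal probabilities on symmetric trees of arbitrary depth for the case in which holding probabilities vanish. We prove that they must vanish at all vertices of degree at least three, on every tree, and we deduce the conjecture.

\subsection{Outline}

In \S\ref{s-partitions} we define walk-regular partitions, show that averaging over them is a reduction, and compute the coarsest one. We also use them to reduce the size of the matrices. In \S\ref{s-converse} we prove that no reduction does better. In \S\ref{s-jordan} we compare with Jordan algebras. In \S\ref{s-trees} we give the results for trees; that section is independent of the others. In \S\ref{s-conclusions} we list some questions that remain.

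\section{Walk-regular partitions}
\label{s-partitions}

\subsection{Edge classes and vertex types}

Let $\Pi=\{\E_1,\ldots,\E_N\}$ be a partition of the edges into \emph{classes}. A function on the edges is \emph{class-constant} if it is constant on each class. We call $\Pi$ \emph{walk-regular} if
\begin{equation}\label{e-wr}
e\mapsto b_e^TL(w)^rb_e \quad\mbox{is class-constant}
\end{equation}
for every class-constant $w\in\reals^\E$ and every integer $r\ge1$. The partition into edge orbits of any group of automorphisms is walk-regular.

Let $\nu_k(v)$ be the number of edges of $\E_k$ at $v$. Two vertices have the same \emph{type} if their vectors $\nu(v)=(\nu_1(v),\ldots,\nu_N(v))$ agree. We identify a type with the set of its vertices. Condition~(\ref{e-wr}) concerns only edges, but the next lemma shows that it also controls the vertices. This is what will keep averaged chains stochastic.

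\begin{lemma}\label{l-types}
Let $\Pi$ be a walk-regular partition of a graph, which need not be connected.
\begin{itemize}
\item[(i)] Edges in the same class have the same unordered pair of types at their ends.
\item[(ii)] If $w$ is class-constant and $M$ is a polynomial in $L(w)$, then $M_{vv}$ depends only on the type of $v$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w=x_j$ on $\E_j$, put $w_{uz}=0$ for non-edges, and write $L=L(w)$. For $e=\{u,v\}\in\E_k$ we have
\[
b_e^TLb_e=x^T(\nu(u)+\nu(v))+2x_k ,
\]
so the vector $\sigma^k=\nu(u)+\nu(v)$ depends only on $k$. With $\Delta=\nu(u)-\nu(v)$, expanding $\|Lb_e\|^2$ gives
\[
b_e^TL^2b_e=\tfrac12(b_e^TLb_e)^2+\sum_j\sigma^k_jx_j^2-2x_k^2+\tfrac12(x^T\Delta)^2-2\sum_zw_{uz}w_{vz}.
\]
Let $t_{jl}$ be the number of triangles on $e$ whose other two edges lie in classes $j$ and $l$, in either order. Comparing coefficients, the numbers
\begin{equation}\label{e-coeffs}
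\Delta_j^2-4t_{jj},\qquad \Delta_j\Delta_l-2t_{jl}\quad(j\ne l)
\end{equation}
depend only on the class of $e$. Let $e'$ be another edge of that class, with data $\Delta'$ and $t'$.

We first show that $|\Delta_j|=|\Delta'_j|$ for each $j$. This is clear from~(\ref{e-coeffs}) if $t_{jj}=t'_{jj}=0$. If $t_{jj}>0$, then $\nu(u)+\nu(z)=\sigma^j=\nu(v)+\nu(z)$ for some $z$, so $\Delta=0$. Then (\ref{e-coeffs}) forces $t'_{jj}>0$, so $\Delta'=0$ too. The case $t'_{jj}>0$ is symmetric. Thus, for each single $j$, the unordered pair $\{\nu_j(u),\nu_j(v)\}$ depends only on the class of the edge.

Now suppose that $\Delta'\ne\pm\Delta$. Then $\Delta_j\Delta_l=-\Delta'_j\Delta'_l\ne0$ for some $j\ne l$. After renaming edges and ends, we may assume $\Delta_j,\Delta_l>0$. By~(\ref{e-coeffs}), $t_{jl}>0$. So, exchanging $j$ and $l$ if necessary, there is a vertex $z$ with $\{u,z\}\in\E_j$ and $\{v,z\}\in\E_l$.

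Since $\nu_l(u)>\nu_l(v)$, the vertex $u$ lies on an edge of $\E_l$. Hence $\nu_l(u)\in\{\nu_l(v),\nu_l(z)\}$, and so $\nu_l(u)=\nu_l(z)$. As $\{u,z\}\in\E_j$, every vertex on an edge of $\E_j$ has $\nu_l$ equal to $\nu_l(u)$. But $\Delta'_j\Delta'_l<0$, so $e'$ has an end $u'$ with $\nu_j(u')=\nu_j(u)>0$ and $\nu_l(u')=\nu_l(v)\ne\nu_l(u)$. This contradiction proves~(i).

For (ii), any symmetric $M$ satisfies
\[
2(LM)_{uu}=\sum_{e=\{u,v\}}w_e\left(b_e^TMb_e+M_{uu}-M_{vv}\right).
\]
By (i), the type of $u$ and the class of $e$ determine the type of $v$. The claim follows for $M=L^r$ by induction on $r$.
\end{proof}

\subsection{FMMC with class constraints}

We use the following consequence of Ky Fan's maximum principle.

\begin{lemma}\label{l-fan}
Let $A$ and $B$ be symmetric. If $\Tr MA=\Tr MB$ for every polynomial $M$ in $A$, then $A\maj B$.
\end{lemma}

\begin{proof}
The principle says that $\sum_{i\le k}\lambda_i(B)$ is the maximum of $\Tr MB$ over $0\preceq M\preceq I$ with $\Tr M=k$. For $A$, this maximum is attained by a combination of eigenprojections of $A$, which is a polynomial in $A$. This gives the inequalities, and $M=I$ gives equality of traces.
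\end{proof}

Let $\bar w$ be obtained from $w$ by averaging over each class of $\Pi$. Recall that $\Tr P^{2t}-1$ is the chi-squared distance from uniform after $t$ steps, averaged over the starting vertex.

\begin{theorem}\label{t-average}
For a partition $\Pi$ of the edges, the following are equivalent.
\begin{itemize}
\item[(a)] $\Pi$ is walk-regular.
\item[(b)] For all $w\in\C$, we have $\bar w\in\C$ and $P(\bar w)\maj P(w)$.
\item[(c)] For all $w\in\C$ and all integers $t\ge1$, we have $\Tr P(\bar w)^{2t}\le\Tr P(w)^{2t}$.
\end{itemize}
When they hold, the FMMC problem has a class-constant optimal solution.
\end{theorem}

\begin{proof}
Assume (a), and let $v$ have type $Z$. By Lemma~\ref{l-types}(i), the number of ends of an edge that lie in $Z$ is class-constant. Therefore
\[
|Z|\,d_{\bar w}(v)=\sum_{z\in Z}d_{\bar w}(z)=\sum_{z\in Z}d_w(z)\le|Z|,
\]
so $\bar w\in\C$. If $M$ is a polynomial in $L(\bar w)$, then $b_e^TMb_e$ is class-constant, so $\Tr ML(\bar w)=\Tr ML(w)$. Lemma~\ref{l-fan} gives (b). Clearly (b) implies (c) and the last assertion.

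Assume (c). Let $w$ be class-constant, positive, and so small that $w$ is interior to $\C$ and $P=P(w)$ is positive definite. If $e$ and $f$ are in the same class, then $w+\epsilon(\delta_e-\delta_f)$ has average $w$. So the derivative of $\Tr P^{2t}$ in this direction vanishes, that is,
\[
b_e^TP^{2t-1}b_e=b_f^TP^{2t-1}b_f .
\]
The eigenvalues of $P$ are positive, so its odd powers span all polynomials in $P$. Thus (\ref{e-wr}) holds on an open set of class-constant $w$. Being a polynomial identity, it holds for all of them.
\end{proof}

For $N=1$, the link between (\ref{e-wr}) and majorization is the theorem of \cite{ACG26} quoted above.

\subsection{The coarsest partition}

\begin{theorem}\label{t-coarsest}
There is a walk-regular partition $\Pi^\star$ that is refined by every walk-regular partition. It can be computed, with error probability at most $\epsilon$, in time polynomial in $n$ and $\log(1/\epsilon)$.
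\end{theorem}

\begin{proof}
Start from the partition with one class. In each round, choose a class-constant $w$ and split the classes according to the vectors
\[
\left(b_e^TL(w)b_e,\ \ldots,\ b_e^TL(w)^{n-1}b_e\right).
\]
Suppose a walk-regular partition $\Pi'$ refines the current partition. Then $w$ is constant on the classes of $\Pi'$, so $\Pi'$ also refines the new partition. If the current partition is not walk-regular, then by the Cayley--Hamilton theorem some choice of $w$ splits a class. At most $m-1$ rounds can split a class, so $\Pi^\star$ exists.

For the algorithm, run $m$ rounds, choosing the value of $w$ on each class independently and uniformly from $\{1,\ldots,R\}$, where $R=\lceil mn/\epsilon\rceil$. A nonzero polynomial of degree less than $n$ vanishes at such a point with probability at most $n/R$ \cite{Sch80}. So, with probability at least $1-\epsilon$, every round splits a class until $\Pi^\star$ is reached. All numbers involved are integers with $O(n\log R)$ bits.
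\end{proof}

Refinement by random elements is also used in \cite{PP20,BdK20}. Let $N^\star$ be the number of classes of $\Pi^\star$, and let $L_k$ be the Laplacian of its $k$th class. The FMMC problem becomes
\[
\begin{array}{ll}
\mbox{minimize} & \mu\left(I-\sum_{k=1}^{N^\star}p_kL_k\right)\\[1ex]
\mbox{subject to} & p\ge0,\qquad \nu(v)^Tp\le1 \quad\mbox{for one $v$ of each type.}
\end{array}
\]
No automorphisms have to be found. When $N^\star=1$, this is the problem solved in closed form for edge-transitive graphs in \cite[Theorem~3.1]{BDPX09}.

\subsection{Reducing the size of the matrices}

The orbit chains of \cite{BDPX05} and \cite[Corollary~4.2]{BDPX09} also have a version without groups. Call a partition of $\V$ into cells \emph{equitable} if, for each class and each cell, the number of edges of that class from a vertex into that cell depends only on the cell of the vertex. A class-constant chain can then be lumped to a reversible chain on the cells.

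\begin{corollary}
Let $\Pi$ be walk-regular, and choose one vertex of each type. Take an equitable partition of $\V$ in which each chosen vertex is a cell by itself. Then every class-constant chain has the same set of eigenvalues as its lumped chain.
\end{corollary}

\begin{proof}
The lumped chain is the restriction of $P$ to the invariant subspace of functions that are constant on cells. Let $E$ be an eigenprojection of $P$. Its diagonal is nonzero, so by Lemma~\ref{l-types}(ii) we have $E\delta_v\ne0$ for some chosen $v$. Since $\delta_v$ lies in the invariant subspace, so does the eigenvector $E\delta_v$.
\end{proof}

The coarsest equitable partition with these singleton cells is found by color refinement.

\section{Classification of all reductions}
\label{s-converse}

Theorem~\ref{t-average} shows that $\Pi^\star$ is the best partition. A general reduction might still do better, by giving unequal weights within a class or by emptying some edges altogether. We show that neither can happen.

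\begin{theorem}\label{t-converse}
The fixed points of any reduction $\Phi$ are the class-constant chains of some walk-regular partition. If $\Phi$ is idempotent, it is the average over that partition. In particular, every reduction fixes all chains that are constant on the classes of $\Pi^\star$, and has rank at least $N^\star$.
\end{theorem}

\begin{proof}
Majorization preserves the trace, so $\Phi$ preserves $\ones^Tw$. Hence $\Phi(0)=0$, and $\Phi$ is given by a nonnegative matrix whose columns sum to one. The limit of $(\Phi+\cdots+\Phi^t)/t$ is idempotent and has the same fixed points. It is a reduction, because $\{w'\in\C\mid L(w')\maj L(w)\}$ is closed and convex and contains every $\Phi^tw$. So we assume that $\Phi$ is idempotent.

View $\Phi$ as a Markov chain on the edges. Let $\E_1,\ldots,\E_N$ be its recurrent classes, and let $\pi_k$ be the stationary distribution with support $\E_k$. Column $e$ of $\Phi$ equals $\pi_k$ if $e\in\E_k$. If $e$ is transient, the column is a convex combination of the $\pi_k$. We must show that each $\pi_k$ is uniform and that no edge is transient. The partition is then walk-regular by Theorem~\ref{t-average}.

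By scaling, $L(\Phi w)\maj L(w)$ for all $w\ge0$. Let $w$ be a nonnegative combination of the $\pi_k$, and write $L=L(w)$. For a convex $C^1$ function $F$ and $\epsilon\ge0$,
\[
\Tr F(L(w+\epsilon\delta_e))\ge\Tr F(L(w+\epsilon\Phi\delta_e)).
\]
Differentiating at $\epsilon=0$, with $\psi=F'$, gives
\begin{equation}\label{e-key}
b_e^T\psi(L)b_e\ \ge\ \sum_f\Phi_{fe}\,b_f^T\psi(L)b_f .
\end{equation}
Here $\psi$ can be any nondecreasing function on the spectrum of $L$. For $e\in\E_k$, the right side is the $\pi_k$-average of the left side, so equality holds. Taking differences of nondecreasing functions, we get
\begin{equation}\label{e-const}
b_e^T\psi(L)b_e \mbox{ is constant on each } \E_k, \mbox{ for every function } \psi.
\end{equation}

\medskip\noindent\emph{Step 1: each $\pi_k$ is uniform.}
Take $w=\pi_k$ and $D=\max_vd_w(v)$, and consider the components of the graph formed by the edges of $\E_k$. If $w'\in\C$ is supported on $\E_k$, then $\Phi w'=(\ones^Tw')w$ lies in $\C$, so $\ones^Tw'\le1/D$. Thus $w/D$ has the largest total weight among such $w'$. By linear programming duality there is $y\ge0$ with $y_u+y_v=1$ on every edge of $\E_k$, and with $d_w(v)=D$ wherever $y_v>0$.

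Let $E_\theta$ be the eigenprojection of $L$ for an eigenvalue $\theta>0$. The sum of $w_eb_e^TE_\theta b_e$ over a component is $\theta$ times the multiplicity of $\theta$ in that component. By~(\ref{e-const}), all components therefore have the same positive eigenvalues, with multiplicities proportional to their total weights. From now on let $\theta$ be the largest eigenvalue. Let $c$ be the common value on $\E_k$ of $b_e^TLb_e=d_w(u)+d_w(v)+2w_e$.

On a non-bipartite component, $y=1/2$ everywhere. So $d_w=D$ there, and $2w_e=c-2D$.

On a bipartite component, $\theta$ is simple by the Perron--Frobenius theorem. Its eigenvector equals $h$ on one side and $-h$ on the other, with $h>0$. By~(\ref{e-const}), $h_u+h_v$ is the same on all edges of the component, so $h$ is constant on each side. The eigenvalue equation reads $d_w(u)(h_u+h_v)=\theta h_u$. Hence $d_w$ is constant on each side, $d_w(u)+d_w(v)=\theta$, and $2w_e=c-\theta$.

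It remains to show that the two kinds of component cannot both occur. Suppose a non-bipartite one has $n_1$ vertices, and a bipartite one has sides of sizes $a\le b$. Since $y$ is positive somewhere on the latter, its largest degree is $D$. The total weights are thus $n_1D/2$ and $aD$. Their ratio $\kappa=n_1/(2a)$ is the multiplicity of $\theta$ in the first component, so it is an integer. Counting positive eigenvalues gives $n_1-1=\kappa(a+b-1)$, that is, $\kappa(a-b+1)=1$. So $a=b$ and $\theta=2D$. But a connected non-bipartite graph with all weighted degrees $D$ has largest Laplacian eigenvalue less than $2D$. This completes Step~1.

\medskip
By~(\ref{e-const}), the classes $\E_1,\ldots,\E_N$ now form a walk-regular partition of the graph $(\V,\bigcup_k\E_k)$. Types below refer to this partition, and Lemma~\ref{l-types} applies to it.

\medskip\noindent\emph{Step 2: no edge is transient.}
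Suppose $e=\{u,v\}$ is transient. Let $f$ be a random edge drawn from column $e$ of $\Phi$, and let $J$ be the set of classes that contain $f$ with positive probability. Let $\eta(Z)$ be the expected number of ends of $f$ of type $Z$, so that $\sum_Z\eta(Z)=2$. Let $U$ and $U'$ be the types of $u$ and $v$, possibly equal.

For $k\in J$, apply~(\ref{e-key}) with $w$ the indicator of $\E_k$ and $\psi(t)=t$. Since $w_e=0$ and $\Ex w_f>0$, we get
\begin{equation}\label{e-mean}
\nu_k(U)+\nu_k(U')>\sum_Z\eta(Z)\nu_k(Z).
\end{equation}
In particular, every class in $J$ meets $U\cup U'$. We claim that
\begin{equation}\label{e-eta}
\eta(Z)\le|e\cap Z|\qquad\mbox{for } Z\in\{U,U'\}.
\end{equation}
This is trivial if $U=U'$. If $U\ne U'$ and, say, $\eta(U)>1$, then the edges of some class $k\in J$ have both ends in $U$. For this class $\nu_k(U')=0$, and (\ref{e-mean}) fails.

Let $J_1$ be the set of classes in $J$ whose edges have exactly one end in $U\cup U'$. If $J_1$ were empty, equality would hold in~(\ref{e-eta}), again contradicting~(\ref{e-mean}). Let $H$ be the graph on $\V$ formed by the classes in $J_1$. It is bipartite, with $U\cup U'$ as one side.

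Let $K$ be the orthogonal projection onto the kernel of the Laplacian of $H$. Its entries are nonnegative, and $K_{zz'}>0$ exactly when $z$ and $z'$ are in the same component. By Lemma~\ref{l-types}(ii), its diagonal takes a single value $K_Z>0$ on each type $Z$. If $f$ is an edge of $H$, which has positive probability, then $b_f^TKb_f=0$. Otherwise both ends of $f$ lie in $U\cup U'$, and $b_f^TKb_f$ is at most the sum of their diagonal entries. So (\ref{e-key}) with $\psi(L)=-K$, followed by~(\ref{e-eta}), gives
\[
b_e^TKb_e\le\Ex b_f^TKb_f<\sum_{Z\in\{U,U'\}}\eta(Z)K_Z\le K_{uu}+K_{vv}.
\]
Hence $K_{uv}>0$, and $u$ and $v$ lie in the same component of $H$.

Now put positive class-constant weights on $H$, with Laplacian $L$. The signless Laplacian is obtained from $L$ by changing the signs of the off-diagonal entries. It acts on functions of the type through a nonnegative matrix, indexed by the types that the edges of $H$ meet. This matrix is irreducible, because every class in $J_1$ meets $U$ or $U'$, and $u$ is joined to $v$ in $H$. Let $h>0$ be its normalized Perron vector, with eigenvalue $\theta$. Then $\theta$ is the largest eigenvalue of $L$. Its eigenspace is spanned by the restrictions of $h$ to the nontrivial components of $H$, with the sign reversed on $U\cup U'$.

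We can choose the weights so that $h(U)=h(U')$. Indeed, let $U\ne U'$. As the weights approach the indicator of a class that meets $U$, the vector $h$ tends to a vector that is positive at $U$ and zero at $U'$. The opposite happens for a class that meets $U'$, so the intermediate value theorem applies. For these weights $b_e^TE_\theta b_e=0$, while $b_f^TE_\theta b_f>0$ for every edge $f$ of $H$. This contradicts~(\ref{e-key}) with $\psi(L)=E_\theta$.
\end{proof}

Some requirement like majorization is needed for a lower bound of this kind. If we asked only that $\Phi$ never increase $\mu$, the constant map to an optimal chain would qualify.

\section{Comparison with Jordan algebras}
\label{s-jordan}

\subsection{Reductions by projection}

Let $\J$ be a linear space of symmetric $n\times n$ matrices that contains $I$ and is closed under squaring. Such a \emph{Jordan algebra} is also closed under $(A,B)\mapsto ABA$. Let $\Psi$ be the orthogonal projection onto $\J$ for the trace inner product. Call $\J$ \emph{admissible} if $\Psi$ sends every transition matrix $P(w)$, $w\in\C$, to a matrix of the same form. This is the method of \cite{PP20}, applied to the transition matrix. Examples are the symmetric matrices that commute with $\mathrm{Aut}(\G)$, and the symmetric matrices in a coherent algebra containing the adjacency matrix.

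Every polynomial in $\Psi(P)$ lies in $\J$, so $\Psi(P)\maj P$ by Lemma~\ref{l-fan}. By Theorem~\ref{t-converse}, an admissible $\J$ therefore acts by averaging over a walk-regular partition $\Pi_\J$. The Laplacians of its classes lie in $\J$. Moreover,
\begin{equation}\label{e-jordan}
b_e^TMb_e=\Tr M\Psi(b_eb_e^T)\quad\mbox{is class-constant for every } M\in\J .
\end{equation}
This is a stronger condition than~(\ref{e-wr}), and the difference can be as large as possible, up to a constant factor.

\subsection{An example}

\begin{theorem}\label{t-gap}
For each $\ell\ge15$ there is a connected graph with $n=14\ell$ vertices and maximum degree four such that $N^\star=4$, while $\Pi_\J$ has at least $n/14$ classes for every admissible $\J$.
\end{theorem}

The graph encodes an orientation that a Jordan algebra can detect but the spectrum of a class-constant chain cannot.

\begin{proof}
Let $H$ have vertices $(i,\alpha)$ with $i\in\mathbf Z/\ell\mathbf Z$ and $\alpha\in\{0,1\}$. Join each vertex of layer $i$ to both vertices of layer $i+1$. This graph is vertex- and edge-transitive. Orient it as follows. For $i=0$ and $i=2$, the vertex $(i,0)$ receives arcs from layer $i-1$ and sends arcs to layer $i+1$, and the vertex $(i,1)$ does the reverse. Between all other consecutive layers use the arcs
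\[
(i,\alpha)\to(i+1,\alpha),\qquad (i+1,\alpha)\to(i,1-\alpha).
\]
Every vertex has in-degree and out-degree two.

To form $\G$, replace each arc $u\to v$ by a path $u,a,b,v$ and attach a leaf $c$ to $a$. We call the vertices of $H$ the core. Let $\E_1,\E_2,\E_3,\E_4$ consist of the edges of the forms $\{u,a\}$, $\{a,b\}$, $\{b,v\}$, $\{a,c\}$. The degree sums of their ends are $7,5,6,4$, so every walk-regular partition refines this one.

\medskip\noindent\emph{The four classes are walk-regular.}
Let $w$ be class-constant, and let $R=(tI-L(w))^{-1}$ with $t$ large. Eliminate the vertices $a,b,c$ of every arc. Each arc contributes the same symmetric $2\times2$ matrix, indexed by its tail and head, to the Schur complement. Each core vertex is twice a tail and twice a head. So the Schur complement is a linear combination of $I$ and the adjacency matrix of the undirected graph $H$. Its inverse, the core block of $R$, is therefore constant on the diagonal and constant on the edges of $H$.

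By the block inversion formula, the entries of $R$ among $u,a,b,c,v$ are determined by $t$, the four weights, and the $2\times2$ block of $R$ on $\{u,v\}$. They are thus the same for all arcs. So $b_e^TRb_e$ is class-constant, and expanding in powers of $1/t$ gives~(\ref{e-wr}).

\medskip\noindent\emph{Jordan algebras leave many classes.}
Let $\J$ be admissible. It contains the Laplacians $L_1,L_2,L_3$ of $\E_1,\E_2,\E_3$. For a core vertex $u$, put $s_u=L_1\delta_u$ and $s'_u=L_3\delta_u$. The graphs $\E_1$ and $\E_3$ are disjoint unions of stars centered on the core, and so
\[
S=L_1^2-L_1=\sum_us_us_u^T,\qquad S'=L_3^2-L_3=\sum_us'_u(s'_u)^T .
\]
Let $T$ be the adjacency matrix of the oriented graph $H$. Then $s_u^TL_2s'_v=-T_{uv}$, so $Y=L_2S'L_2$ satisfies $s_u^TYs_{u'}=(TT^T)_{uu'}$. The matrix $M=SYSYS$ lies in $\J$. For $e=\{u,a\}\in\E_1$ we have $Sb_e=\pm3s_u$, and hence
\[
b_e^TMb_e=9\sum_{u'}\left((TT^T)_{uu'}\right)^2 .
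\]
Row $u$ of $TT^T$ has diagonal entry $2$ and sum $4$. So the last sum is $8$ if another vertex has the same out-neighbors as $u$, and $6$ otherwise. Let $W$ be the set of core vertices of the first kind. By~(\ref{e-jordan}), and since only core vertices have degree four, $W$ is a union of types of $\Pi_\J$.

Both vertices of layer $1$ have out-neighbors $(0,1)$ and $(2,0)$, so $W$ is nonempty. Outside layers $-1,\ldots,3$, the out-neighbors of $(i,\alpha)$ are $(i+1,\alpha)$ and $(i-1,1-\alpha)$, and no other vertex has this pair. So $W$ lies within those five layers. Some vertex of $\G$ is therefore at distance at least $3\lfloor(\ell-4)/2\rfloor\ge\ell$ from $W$.

By Lemma~\ref{l-types}(i), vertices of the same type have neighbors of the same types. By induction, the distance from a vertex to $W$ depends only on its type. The edges of a shortest path to $W$ thus lie in distinct classes, and there are at least $\ell$ classes.
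\end{proof}

\section{Analytic results for trees}
\label{s-trees}

In this section $\G$ is a tree with $n\ge3$ vertices. For a chain $w>0$, write $L=L(w)$, and let $\gamma=1-\lambda_2(P(w))$ be the smallest positive eigenvalue of $L$.

For adjacent $u$ and $v$, the \emph{branch} $B_{uv}$ is the component of $\G-u$ that contains $v$. Let $\kappa_{uv}$ be the smallest eigenvalue of the principal submatrix of $L$ on $B_{uv}$. It is simple and has a positive eigenvector. Call the directed edge $(u,v)$ \emph{outward} if $\kappa_{uv}\ge\gamma$. The following facts belong to the theory of Fiedler \cite{Fie75} and of Kirkland, Neumann and Shader \cite{KNS96}.

\begin{lemma}\label{l-branch}
If $\kappa_{uv}<\gamma$, then $\kappa_{uv'}>\gamma$ for every other neighbor $v'$ of $u$. If $c\ne u$ is a neighbor of $v$, then $\kappa_{vc}>\kappa_{uv}$.
\end{lemma}

\begin{proof}
Extend the positive eigenvectors on $B_{uv}$ and $B_{uv'}$ by zero. Some combination of them, with both coefficients nonzero, is orthogonal to $\ones$. Its Rayleigh quotient is at least $\gamma$, and is a strict convex combination of $\kappa_{uv}$ and $\kappa_{uv'}$. The second claim follows from the Perron--Frobenius theorem, since $B_{vc}$ is a proper subset of $B_{uv}$.
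\end{proof}

In particular, at most one edge leaving any vertex fails to be outward.

\subsection{The smallest eigenvalue}

We first show that on a tree the smallest eigenvalue can be ignored.

\begin{theorem}\label{t-bottom}
Every symmetric Markov chain $P$ on a tree with $n\ge3$ vertices satisfies $\lambda_2(P)+\lambda_n(P)\ge0$. Hence $\mu(P)=\lambda_2(P)$.
\end{theorem}

\begin{proof}
If some $w_e=0$, then $\lambda_2(P)=1$ and we are done. So let $w>0$, fix $0<s<\gamma$, and put $\rho=1-s$. It suffices to show that $(1+\rho)I-L$ is positive definite, and then let $s\to\gamma$.

The test vector $\delta_u-\delta_v$, with $u$ and $v$ non-adjacent, gives $\gamma\le1$, so $\rho>0$. The centered indicator of one side of an edge $e$ gives $\gamma\le2w_e$. Each edge $e$ meets another edge $e'$, so $1-w_e\ge w_{e'}\ge\gamma/2$. The numbers $a_e=2w_e-s$ and $\bar a_e=2-2w_e-s$ are therefore positive. They satisfy
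\begin{equation}\label{e-a}
a_e+\bar a_e=2\rho,\qquad (1+\rho)a_e+s\bar a_e=4\rho w_e .
\end{equation}

Let each vertex select one of its edges so that all its other edges are outward. There are only $n-1$ edges, so some edge $e_0=\{u_0,v_0\}$ is selected twice. Root the tree at $e_0$. A subscript $v$ on $w$, $a$ or $\bar a$ will refer to the parent edge of $v$, which is $e_0$ for $u_0$ and $v_0$. By Lemma~\ref{l-branch}, $L-sI$ is positive definite on every branch pointing away from $e_0$.

Apply Gaussian elimination, from the leaves toward $e_0$, to $L-sI$ and to $(1+\rho)I-L$. After all descendants of $v$ are eliminated, the diagonal entries at $v$ are $w_v-F_v$ and $Y_v-w_v$, respectively, where
\[
F_v=s+\sum_c\phi_c,\quad \frac1{\phi_c}=\frac1{F_c}-\frac1{w_c},\qquad
Y_v=1+\rho-\sum_c\chi_c,\quad \frac1{\chi_c}=\frac1{w_c}-\frac1{Y_c},
\]
and the sums run over the children $c$ of $v$. The pivots $w_c-F_c$ are positive, so by induction all $F_v$ and $\phi_c$ are positive.

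We prove by induction from the leaves that the second elimination has positive pivots at the children of $v$, that $Y_v>0$, and that
\begin{equation}\label{e-induct}
\frac{(1+\rho)a_v}{Y_v}\le2\rho-\frac{s\bar a_v}{F_v}.
\end{equation}
For a child $c$ of $v$, the induction hypothesis and~(\ref{e-a}) give
\[
(1+\rho)a_c\left(\frac1{w_c}-\frac1{Y_c}\right)\ge2\rho+\frac{s\bar a_c}{\phi_c}>0 .
\]
So the pivot $Y_c-w_c$ is positive, and
\[
\chi_c\le(1+\rho)\,\frac{a_c\phi_c}{2\rho\phi_c+s\bar a_c}.
\]
Since $w_v+\sum_cw_c\le1$, we have $\bar a_c\ge a_v$ and $\sum_ca_c\le\bar a_v$. Also $\phi_c\le\phi$, where $\phi=F_v-s$. Summing over the children, of which there may be none, we obtain
\[
Y_v\ge(1+\rho)\left(1-\frac{\bar a_v\phi}{2\rho\phi+sa_v}\right)=\frac{(1+\rho)a_vF_v}{2\rho F_v-s\bar a_v}>0 .
\]
This is~(\ref{e-induct}).

Write $w_0=w_{e_0}$. The two Schur complements on $\{u_0,v_0\}$ are
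\[
\begin{bmatrix}w_0-F_{u_0}&-w_0\\-w_0&w_0-F_{v_0}\end{bmatrix},\qquad
\begin{bmatrix}Y_{u_0}-w_0&w_0\\w_0&Y_{v_0}-w_0\end{bmatrix}.
\]
The matrix $L-sI$ is nonsingular and has exactly one negative eigenvalue. So the first determinant is negative, that is, $1/F_{u_0}+1/F_{v_0}>1/w_0$. Adding (\ref{e-induct}) for $u_0$ and $v_0$, and using~(\ref{e-a}), gives $1/Y_{u_0}+1/Y_{v_0}<1/w_0$. Hence the second matrix is positive definite, and so is $(1+\rho)I-L$.
\end{proof}

\subsection{Holding probabilities}

\begin{theorem}\label{t-tree}
On a tree with $n\ge3$ vertices, the fastest mixing chain is unique. Its holding probability is zero at every vertex with two outward edges, and in particular at every vertex of degree at least three.
\end{theorem}

\begin{proof}
We read the dual problem as an embedding of the graph, as in \cite{Roc05,GHW08}. By Theorem~\ref{t-bottom}, the optimal chains are the maximizers over $\C$ of
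\[
\min\{\Tr XL(w)\mid X\succeq0,\ X\ones=0,\ \Tr X=1\}.
\]
They are positive on all edges. By the minimax theorem, there is one $X$ that forms a saddle point with every optimal $w$. Write $X$ as the Gram matrix of vectors $f_v$, and let $\ell_{uv}=\|f_u-f_v\|$.

Fix an optimal $w$. Each coordinate of $f$ lies in the $\gamma$-eigenspace of $L$. Summing the eigenvalue equation over a branch gives
\begin{equation}\label{e-flow}
w_{uv}(f_v-f_u)=\gamma\sum_{z\in B_{uv}}f_z .
\end{equation}
Also, $w$ maximizes $\sum_ew_e\ell_e^2$ over $\C$. By linear programming duality there is $g\ge0$ with
\[
\ell_{uv}^2=g_u+g_v \mbox{ on every edge},\qquad d_w(v)=1 \mbox{ wherever } g_v>0 .
\]

Call an outward edge $(u,v)$ \emph{active} if $f$ is not identically zero on $B_{uv}\cup\{u\}$. For such an edge, the vectors $f_z$, $z\in B_{uv}$, are positive multiples of one nonzero vector, which can be taken to be $f_u$ if $f_u\ne0$. To see this, let $L_B$ be the principal submatrix on the branch, and let $f_B$ be the matrix with rows $f_z^T$, $z\in B_{uv}$. Then
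\[
(L_B-\gamma I)f_B=w_{uv}\delta_vf_u^T .
\]
If $\kappa_{uv}>\gamma$, the inverse of $L_B-\gamma I$ has positive entries. If $\kappa_{uv}=\gamma$, multiplying by the positive null vector shows that $f_u=0$, and then each column of $f_B$ is a multiple of that null vector. In both cases the claim follows. By~(\ref{e-flow}), an active edge therefore satisfies
\begin{equation}\label{e-decrease}
w_{uv}\ell_{uv}>\sum_{c}w_{vc}\ell_{vc}\ge0,
\end{equation}
where $c$ runs over the neighbors of $v$ other than $u$.

Suppose $(u,v)$ is active and $g_u=0$. Then $g_v=\ell_{uv}^2>0$, so $d_w(v)=1$, and $\ell_{vc}\ge\ell_{uv}$ for each $c$. Now (\ref{e-decrease}) gives $w_{uv}>1-w_{uv}$, that is, $w_{uv}>1/2$. This cannot hold for two edges at $u$. So \emph{$g_u>0$ whenever two active edges leave $u$}.

Next we show that no vertex has both $f_u=0$ and $g_u=0$. Suppose $u$ does, and suppose some neighbor $v$ has $f_v\ne0$. The eigenvalue equation at $u$ gives a second neighbor $v'$ with $f_{v'}\ne0$. Then $\gamma$ is an eigenvalue of the submatrices on both branches, so $\kappa_{uv},\kappa_{uv'}\le\gamma$. By Lemma~\ref{l-branch} both equal $\gamma$. So both edges are active, contradicting $g_u=0$. Hence every neighbor $v$ has $f_v=0$, and so also $g_v=\ell_{uv}^2=0$. By connectedness $f=0$ everywhere, contradicting $\Tr X=1$.

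Thus $g_u=0$ implies $f_u\ne0$, and then every outward edge leaving $u$ is active. It follows that a vertex with two outward edges has $g_u>0$, and so $d_w(u)=1$.

For uniqueness, suppose $\ell_{uv}=0$ on some edge. Then $g_u=g_v=0$, so $f_u=f_v\ne0$. By~(\ref{e-decrease}), the edge $(v,u)$ is not outward. All other edges leaving $v$ are then outward, and so active. Hence each $f_z$ with $z\in B_{uv}$ is a positive multiple of $f_v$, which contradicts~(\ref{e-flow}). So all lengths are positive, and (\ref{e-flow}) determines $w$ from $f$ and $\gamma$. These do not depend on the choice of $w$.
\end{proof}

The theorem does not extend to all vertices of degree two. Join $r$ paths with three edges each at a common center. The optimal chain is invariant, with probabilities $p_1\le1/r$, $p_2$, $p_3$ along each path. If the neighbors of the center did not hold, we would have $p_3\le1-p_2=p_1$. The test vector with values $1,1,\sqrt2$ along one path, and their negatives along another, would then give $\gamma<0.3/r$. But $p_1=1/r$, $p_2=p_3=1/2$ gives $\gamma\sim1/(3r)$ as $r\to\infty$.

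\subsection{Spherically symmetric trees}

\begin{corollary}
Consider a rooted tree of height $h$ in which every vertex at depth $k-1$ has $r_k\ge2$ children, for $k=1,\ldots,h$. Its unique fastest mixing chain gives the edges between depths $k-1$ and $k$ the probability $p_k^\star$, where
\[
p_1^\star=\frac1{r_1},\qquad p_{k+1}^\star=\frac{1-p_k^\star}{r_{k+1}} .
\]
On the complete $r$-ary tree of any height,
\[
p_k^\star=\frac1{r+1}\left(1-\left(-\frac1r\right)^k\right).
\]
\end{corollary}

\begin{proof}
The optimal chain is unique, so it is invariant under automorphisms and depends only on the depth. The branches at the root have equal values of $\kappa$, so by Lemma~\ref{l-branch} all edges leaving the root are outward. Every other internal vertex has degree at least three. By Theorem~\ref{t-tree}, no internal vertex holds. This says that $r_1p_1^\star=1$ and $p_k^\star+r_{k+1}p_{k+1}^\star=1$.
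\end{proof}

The case $r=2$ is the conjecture of \cite[\S5.3.5]{BDPX09}.

\section{Conclusions}
\label{s-conclusions}

What makes symmetry reduction work for the FMMC problem is the walk-regularity of the edge orbits. Every walk-regular partition works equally well, the coarsest one can be computed efficiently, and no affine map that respects majorization leaves fewer variables. On trees, duality adds one equation for each vertex of degree at least three. Together with symmetry, this is enough to solve the complete $r$-ary trees.

Several questions remain. Our algorithm for $\Pi^\star$ is randomized, and we do not know a deterministic polynomial-time one. We have determined the least number of variables, but not the least size of the matrix inequalities. Finally, the numerical observations on Graham's example in \cite[\S5.3.6]{BDPX09} suggest that Theorem~\ref{t-tree} has an analogue for some graphs with cycles.

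\end{document}
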